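# Long-range order in determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-range order of stationary determinantal point processes whose kernels need not be self-adjoint, decay at infinity, or define bounded operators. In $\mathbb R^d$, $d\ge2$, every such process with a bounded uniformly continuous kernel is mixing of all orders, while on the line it is a mixture of at most two mixing processes. On $\mathbb Z$, every ergodic process with a translation invariant kernel is mixing of all orders up to a finite period. Without ergodicity, the only other possibility is an almost periodic process with Bernoulli noise, and this does occur.

## Introduction

A random subset $X$ of a discrete space is *determinantal* if there is a complex matrix $K$ such that $\operatorname{Prob}\{F\subset X\}=\det K_F$ for every finite set $F$. Here $K_F$ is the restriction of $K$ to $F\times F$. In $\mathbb R^d$ one requires the correlation functions to have the form $\rho_n(x_1,\dots,x_n)=\det[K(x_i,x_j)]$.

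For self-adjoint $K$ the behavior at large distances is well understood. Translation invariant kernels give processes that are mixing of all orders [15], and on $\mathbb Z^d$ they give Bernoulli shifts [10, 14]. The tail $\sigma$-field is trivial [5, 9, 12], and invariant processes on countable groups are factors of i.i.d. [11].

Borodin [3] showed that the self-adjoint processes form only a small part of the class: every loop-free Markov chain is determinantal. So is every one-dependent process on $\mathbb Z$ [4]. He also pointed out the lack of general results for arbitrary kernels. The recent systematic study [13] treats finite spaces only. The theorems quoted above cannot carry over as they stand, since a stationary renewal process may be periodic.

The purpose of this paper is to find out how much long-range order a stationary determinantal process can have. The main results are as follows.

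- In $\mathbb R^d$, $d\ge2$, there is none: a bounded uniformly continuous kernel forces mixing of all orders. On $\mathbb R$ there can be two phases, but never three (Theorem 2.1).
- On $\mathbb Z$, with no assumption on the kernel, a process either splits into finitely many periodic phases that are mixing of all orders, or is an almost periodic process with Bernoulli noise (Theorem 4.1).
- The second case is impossible for an ergodic process with a translation invariant kernel (Theorem 4.2). This extends the renewal theorem to all such processes. Ergodicity is needed: the kernel $\frac12-\{(x-y)\alpha\}$ defines a quasicrystal (Example 4.3).
- On $\mathbb Z^d$, a process with no nonconstant rigid function is mixing of all orders (Theorem 3.1). If the kernel has an integrable complex symbol, the process has completely positive entropy (Theorem 3.5).

We do not know whether mixing implies the Bernoulli property in this generality.

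The main tool is a de Finetti type theorem proved in Section 1. Its one-site case is contained in the work of Huang and Oeding [7] on matrices whose principal minors depend only on their size. The passage from distant translates to exchangeable sequences is Aldous's subsequence principle [2]. We also use two results of Lin and Sturmfels ([8], Theorem 1 and Corollary 8) on complex matrices of a fixed size:

**(LS1)** The set of vectors of principal minors is closed.

**(LS2)** If the principal minors stay bounded, then so do the cycle products $A_{i_1i_2}A_{i_2i_3}\cdots A_{i_li_1}$.

## 1. A de Finetti theorem for determinantal processes

For a finite set $F$ we identify $h=(h_x)_{x\in F}$ with a diagonal matrix and write $h^E=\prod_{x\in E}h_x$. If $X_x$ is the indicator of $x\in X$, the determinantal property reads
$$\mathbb E\prod_{x\in F}(1+h_xX_x)=\sum_{E\subset F}h^E\det K_E=\det(1+hK_F).$$
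For a finite matrix $K$ set $K^h=K(1+hK)^{-1}$. With $\partial_y=\partial/\partial h_y$, we have
$$\det(1+(h+t)K)=\det(1+hK)\det(1+tK^h),\qquad \partial_yK^h(a,b)=-K^h(a,y)K^h(y,b).\tag{1.1}$$

**Theorem 1.1.** *Let $P(h)=\sum_{E\subset F}R_Eh^E$ be a random polynomial, where $R_\varnothing=1$ and the $R_E\ge0$ have finite fifth moments. Assume that for some matrix $\mathbf K$ indexed by $F\times\{1,\dots,5\}$,*
$$\mathbb E\,P(h^1)\cdots P(h^5)=\det(1+\mathbf h\mathbf K),\qquad \mathbf h=(h^1,\dots,h^5).$$
*Then there is a nonrandom partition $F=\bigsqcup F_i$ such that $P=\prod P_i$ almost surely, where $P_i(0)=1$, $P_i$ depends only on the variables in $F_i$, and each random polynomial $P_i$ takes at most two values.*

***Comment.*** Suppose that five conditionally i.i.d. random subsets of $F$ are jointly determinantal. The theorem says that their conditional law splits into independent pieces, each governed by a single bit.

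The proof relies on the following lemma, cf. [7]. For a matrix $A$ put $c=A_{12}A_{23}A_{31}$ and $c'=A_{13}A_{32}A_{21}$. Note that $c+c'$ and $cc'$ are polynomials in the principal minors.

**Lemma 1.2.** *Let $m$ be a real random variable with finite fourth moment, variance $v>0$ and third central moment $\kappa$. Suppose that all $j\times j$ principal minors of an $n\times n$ matrix $A$ equal $\mathbb Em^j$, for $j\le\min(n,4)$.*

*(a) If $n\ge3$, then $c,c'$ are the two roots $\alpha>0>\beta$ of $t^2-\kappa t-v^3$.*

*(b) If $n=5$, then $m$ takes only two values.*

**Proof.** Subtracting a scalar from $m$ and $A$, we may assume $\mathbb Em=0$. Then $A_{ii}=0$ and $A_{ij}A_{ji}=-v$. Hence $c+c'=\kappa$ and $cc'=-v^3$, which gives (a).

For (b), conjugate $A$ by a diagonal matrix so that $A_{5i}=1$ and $A_{i5}=-v$ for $i\le4$. By (a), $\{A_{ij},A_{ji}\}=\{a,b\}$ for distinct $i,j\le 4$, where $a=-\alpha/v$ and $b=-\beta/v$. Every tournament on four vertices contains a transitive triple, so we may assume $A_{12}=A_{13}=A_{23}=a$. The minor on $\{1,2,3,5\}$ is a sum over three double transpositions and six 4-cycles:
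$$\mathbb Em^4=3v^2+v(a^2+b^2+4ab)=v^2+\kappa^2/v.$$
This says that $\mathbb E(m^2-\kappa m/v-v)^2=0$. □

**Proof of Theorem 1.1.** Fix $x\in F$ and $h\in[0,\infty)^F$, and put $m=\partial_x\log P(h)$. Obtain $h^j$ from $h$ by adding $t_j$ to $h_x$. By (1.1),
$$\mathbb E\Big[P(h)^5\prod_{j=1}^5(1+t_jm)\Big]=\mathbb E[P(h)^5]\,\det(1+tA)$$
for a $5\times5$ matrix $A$. Apply Lemma 1.2 to the probability measure reweighted by $P(h)^5\ge1$. We see that $m$ takes at most two values.

Let $\Sigma$ be the support of the law of $P$. Three distinct rational functions take distinct values at a generic $h$. Hence, as $P$ ranges over $\Sigma$, there are at most two distinct functions $\partial_x\log P$.

Call $(B,Q)$ a *block* of $P$ in either of two cases: $Q$ is an irreducible factor of $P$ with $Q(0)=1$ and $B$ is its set of variables; or $B=\{x\}$, $Q=1$ and $P$ does not depend on $h_x$. Since $P$ is affine in each variable, the sets $B$ partition $F$. The block containing $x$ can be read off from $\partial_x\log P=\partial_xQ/Q$, which is a reduced fraction in the first case and zero in the second. So among all blocks of all $P\in\Sigma$, at most two contain $x$.

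Join two distinct blocks if they share a site. Every $P\in\Sigma$ has exactly one of any two joined blocks. Within a connected component of this graph, the blocks of $P$ are therefore determined by the presence or absence of one fixed block. The sets of sites covered by the components form the required partition. □

## 2. Stationary processes in $\mathbb R^d$

For a stationary process $X$ on $\mathbb R^d$ or $\mathbb Z^d$, write $(U_gf)(X)=f(X-g)$. The process is *mixing of all orders* if, for bounded $f_0,\dots,f_r$,
$$\mathbb E\prod_iU_{g^i}f_i\to\prod_i\mathbb Ef_i\qquad\text{as }\min_{i\ne j}|g^i-g^j|\to\infty .$$

**Theorem 2.1.** *Let $X$ be a stationary determinantal process in $\mathbb R^d$ with a bounded continuous kernel and uniformly continuous correlation functions. If $d\ge2$, then $X$ is mixing of all orders. If $d=1$, then $X$ is a mixture of at most two processes that are mixing of all orders.*

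***Comments.*** 1. The hypotheses hold for any bounded uniformly continuous kernel. The kernel itself need not be translation invariant.

2. Two phases do occur on $\mathbb R$. Let $0<\theta<1$, and let $u(t)=\frac12(1-e^{-2t})\mathbf 1_{t>0}$ be the renewal density for increments with density $te^{-t}$. By [3], Lemma 1.2, the kernel $\theta/2-u(x-y)$ gives the stationary renewal process with probability $\theta$ and the empty set otherwise.

3. Continuity cannot be dropped in any dimension. If $\succ$ is the lexicographic order, the kernel $\theta-\mathbf 1_{x\succ y}$ gives a Poisson process with probability $\theta$ and the empty set otherwise.

**Proof of Theorem 2.1.** We may assume $\rho_1>0$. By Hadamard's inequality $\rho_n\le C^nn^{n/2}$, so the number of points in a bounded set has all exponential moments. For a continuous compactly supported function $\varphi$ of $n\ge0$ points, let $S_\varphi$ be the sum of $\varphi$ over ordered $n$-tuples of distinct particles. The span of the $S_\varphi$ contains all polynomials in linear statistics, so it is dense in every $L^p$, $p<\infty$. Let $\mathcal I$ be the $\sigma$-field of invariant events.

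*Step 1: limits along distant translates.* Take sequences $g_k^0=0,g_k^1,\dots,g_k^r$ whose mutual distances tend to infinity. Let $X^k$ be the configuration on $\mathfrak S=\mathbb R^d\times\{1,\dots,r\}$ whose $i$th sheet is $X-g^i_k$, and put $\iota_k(x,i)=x+g_k^i$. All limits in $k$ are taken along a fixed free ultrafilter.

For a test function $\varphi$ on $\mathfrak S^n$, the variables $S_\varphi(X^k)$ are bounded in every $L^p$. Denote their weak limit by $V_\varphi$. Then
$$\mathbb E\prod_{j=1}^NV_{\varphi_j}=\lim_{k_1}\cdots\lim_{k_N}\mathbb E\prod_{j=1}^NS_{\varphi_j}(X^{k_j})=\int D(\mathbf s^1,\dots,\mathbf s^N)\prod_j\varphi_j(\mathbf s^j)\,d\mathbf s^j.$$
Here $D$ is the determinant formed, on the points of the tuples $\mathbf s^j$, from the kernel
$$\mathbf K((s,j),(t,l))=\lim_{k_1}\cdots\lim_{k_N}K(\iota_{k_j}s,\iota_{k_l}t).$$
Indeed, for $k_1\ll\dots\ll k_N$ the translated supports are disjoint, and the translated correlation functions are bounded and equicontinuous. In particular, $D$ is continuous.

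Let $\varphi\ge0$ tend to the delta function at a tuple $\mathbf s$. The formula shows that $V_\varphi$ is Cauchy in $L^N$ for every even $N$. Its limit $R(\mathbf s)\ge0$ satisfies $\mathbb E\prod R(\mathbf s^j)=D(\mathbf s^1,\dots,\mathbf s^N)$. Computing second moments, we find that $R$ is symmetric and $L^2$-continuous, and that $V_\varphi=\int R\varphi$. Thus Theorem 1.1 applies to
$$P_F(h)=\sum_{E\subset F}R(E)h^E$$
for every finite $F\subset\mathfrak S$.

*Step 2: finitely many phases.* We have $\mathbb ER(s)^2\ge\rho_1^2$, while $\rho_2$ vanishes on the diagonal. By uniform continuity of $\rho_2$, there is $\delta>0$ such that $\mathbb ER(s)R(t)>\mathbb ER(s,t)$ whenever $s,t$ lie in one sheet and $|s-t|<\delta$. Such points belong to the same part of the partition in Theorem 1.1.

Any finite set can be enlarged so that its points in each sheet are linked by steps shorter than $\delta$. Hence every $P_F$ takes at most $2^r$ values, and the $\sigma$-field $\mathcal A$ generated by $R$ has at most $2^r$ atoms. Translations permute these atoms. Since $\mathbb R^d$ has no proper subgroup of finite index, $\mathcal A\subset\mathcal I$.

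It follows that in the limit of $\mathbb E\prod_{i=0}^rU_{g_k^i}f_i$ we may replace $f_0$ by $\mathbb E(f_0|\mathcal I)$. This holds first when the $f_i$ have the form $S_\varphi$, and then by density for all $f_i\in L^{r+1}$. By stationarity, each of the other factors can be treated in the same way. The sequences and the ultrafilter were arbitrary, so
$$\mathbb E\prod_iU_{g^i}f_i\to\mathbb E\prod_i\mathbb E(f_i|\mathcal I).\tag{2.1}$$
For $r=1$ we get $V_\varphi=\mathbb E(S_\varphi|\mathcal I)$. Hence $\mathcal I=\mathcal A$ has at most two atoms. By (2.1), the process is mixing of all orders on each atom.

*Step 3: one phase when $d\ge2$.* Keep $r=1$ and suppose that there are two atoms. Then some $P_F$ is nonconstant, and so is $m=\partial_x\log P_F(h)$ for some $x\in F$ and $h\ge0$.

For $a=(a_1,a_2,a_3)$ with large mutual distances, let $K_a$ be the restriction of $K$ to $\bigsqcup(F+a_j)$. By (2.1) and equicontinuity,
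$$\det(1+\mathbf hK_a)\to\mathbb E\,P_F(h^1)P_F(h^2)P_F(h^3)$$
coefficientwise as the distances tend to infinity. Take $\mathbf h=(h,h,h)$, and let $A(a)$ be the restriction of $K_a^{\mathbf h}$ to the three points $x+a_j$. It is continuous in $a$, because $\det(1+\mathbf hK_a)\ge1$. By (1.1), its principal minors tend to the moments of $m$ under the measure reweighted by $P_F(h)^3$.

By Lemma 1.2(a), the unordered pair $\{c(a),c'(a)\}$ of its cycle products tends to a pair of distinct numbers $\{\alpha,\beta\}$. So for large $L$, on the set $\{\min_{i\ne j}|a_i-a_j|>L\}$, one of $c,c'$ lies in a small disc around $\alpha$ and the other in a disjoint disc around $\beta$. For $d\ge2$ this set is connected, so $c$ stays in one disc. But $c(a_2,a_1,a_3)=c'(a_1,a_2,a_3)$, a contradiction. □

## 3. Stationary processes on $\mathbb Z^d$

In this section $X$ is a stationary determinantal process on $\mathbb Z^d$ with an arbitrary kernel. A function $f\in L^2$ is *rigid* if $U_{g_k}f\to f$ for some sequence $g_k\to\infty$.

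**Theorem 3.1.** *Either $X$ is mixing of all orders, or it has a nonconstant rigid function.*

We need some terminology. Let $\mu$ be a probability measure on $\{0,1\}^S$, possibly random. A set $B\subset S$ *splits off* if almost surely the coordinates in $B$ are $\mu$-independent of the others. Such sets are closed under complements and arbitrary intersections. The minimal nonempty ones are the *components* of $\mu$.

Two sites in the same component lie in the same component of some finite marginal. Indeed, the latter is an equivalence relation, and its classes split off.

Define $X^k$ on $\mathbb Z^d\times\{1,\dots,r\}$ as in Section 2. Along a subsequence, the indicators of all cylinder events for $X^k$ converge weakly in $L^2$. The limits are nonnegative and additive. So there is a random measure $\mu=\mu(X)$, commuting with translations, such that $f(X^k)\to\int f\,d\mu$ weakly for all cylinder functions $f$. We call $\mu$ a *limit measure*.

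**Lemma 3.2.** *The restriction of a limit measure to each of its components takes at most two values.*

**Proof.** For finite $F$ let $P(h)=\int\prod_{s\in F}(1+h_sx_s)\,\mu(dx)$. Then $\mathbb E\,P(h^1)\cdots P(h^5)$ is an iterated limit of generating polynomials of $X$ on five disjoint copies of $F$. By (LS1) it has the form $\det(1+\mathbf h\mathbf K)$. Apply Theorem 1.1 and let $F$ grow. □

For $r=1$ we write $V$ for the corresponding weak limit of the operators $U_{g_k}$. Translations permute the components of $\mu$, so these are the cosets of a subgroup $H$.

**Lemma 3.3.** *Suppose that $H=0$ and $\mu$ is nonconstant. Then $X$ has the law of a process $Z$ with Bernoulli noise. The process $Z$ is a nontrivial factor of $X$ and is determinantal with kernel $(K-a)/(b-a)$ for some $0\le a<b\le1$.*

*Moreover, let $\xi_s$ be the singular spectral part of $\xi=X_0-\mathbb EX_0$. Then $\xi_s$ and $(b-a)(Z_0-\mathbb EZ_0)$ have the same spectral measure $\nu_s$, and $U_{g_k}\xi_s$ converges in norm.*

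**Proof.** Now $\mu$ is a product measure whose means $m_x=VX_x$ take two values $a<b$. Write $m_x=a+(b-a)Z_x$. The law of $X$ is $\mathbb E\mu$. Thus it is obtained from $Z$ by independently keeping particles with probability $b$ and filling holes with probability $a$. The identity $\mathbb E\prod_{x\in F}m_x=\det K_F$ gives the kernel of $Z$, cf. [3], Theorem 2.1.

The fields $(X_x)$ and $(m_x)$ have the same covariances at distinct sites. So the spectral measures of $\xi$ and $V\xi$ differ by a multiple of Lebesgue measure. By the Riemann–Lebesgue lemma, $V\xi=V\xi_s$, and this vector has singular spectrum. Its spectral measure is therefore $\nu_s$. In particular $\|V\xi_s\|=\|\xi_s\|$, so the weak convergence of $U_{g_k}\xi_s$ is strong. □

**Lemma 3.4.** *Let $\mathcal F$ be a finite translation invariant $\sigma$-field. Suppose that $U_g(f-\mathbb E(f|\mathcal F))\to0$ weakly as $g\to\infty$, for all $f\in L^2$. Then for bounded $f_0,\dots,f_r$,*
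$$\mathbb E\prod_iU_{g^i}f_i-\mathbb E\prod_iU_{g^i}\mathbb E(f_i|\mathcal F)\to0\qquad\text{as }\min_{i\ne j}|g^i-g^j|\to\infty.$$

**Proof.** The components of the conditional law $\pi$ of $X$ given $\mathcal F$ are the cosets of a subgroup $H$. If $H=0$, the sites are conditionally independent and the claim follows.

Otherwise let $\mu$ be any limit measure with $r$ sheets. Its marginal on each sheet is a translate of $\pi$, so each component of $\mu$ is $H$-invariant. The restriction of $\mu$ to a component takes at most two values, and $H$ permutes them. As a function of $X$, this restriction is thus invariant under the infinite group $2H$. By the hypothesis it is $\mathcal F$-measurable, and hence so is $\mu$.

Therefore $f_0$ may be replaced by $\mathbb E(f_0|\mathcal F)$ with an error that tends to zero. By approximation this holds for all bounded $f_i$, and by symmetry it applies to each factor in turn. □

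**Proof of Theorem 3.1.** If $X$ is mixing, use Lemma 3.4 with trivial $\mathcal F$. Otherwise some limit measure with $r=1$ is nonconstant. If $H\ne0$, its restriction to a coset is a nonconstant $2H$-invariant function of $X$. If $H=0$, Lemma 3.3 shows that $\xi_s\neq0$ is rigid along suitable differences $g_{k'}-g_k$. □

A mild condition on the kernel gives more than mixing.

**Theorem 3.5.** *Suppose that $K(x,y)=\int_{\mathbb T^d}e^{2\pi i\theta\cdot(x-y)}\psi(\theta)\,d\theta$ for a complex function $\psi\in L^1$. Then every factor of $X$ with zero entropy is trivial.*

This covers all translation invariant kernels that define bounded operators.

**Proof.** Put $M=2K-1$. Fix a finite set $F$ and $\delta\in(0,1)$ with $\delta\|M_F\|\le\frac12$. Obtain $Y$ from $X$ by flipping each site independently with probability $(1-\delta)/2$. By [3], Theorem 2.1, $Y$ has kernel $(1+\delta M)/2$. So a pattern $\varepsilon\in\{\pm1\}^S$ has probability $2^{-|S|}\det(1+\delta\varepsilon M_S)$.

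Take $S=F+L\{1,\dots,n\}^d$. Write $M_S=M'+M''$, where $M'$ consists of the $n^d$ diagonal blocks $M_F$. Split the symbol of $M$ into a trigonometric polynomial and a remainder of $L^1$ norm at most $\eta$. For large $L$ the polynomial does not contribute to $M''$. The remainder gives an integral of rank one matrices, both on $S$ and on each block. Hence the trace norm satisfies $\|M''\|_1\le2\eta|S|$.

Apply $|\det(1+A)|\le e^{\|A\|_1}$ to $A=(1+\delta\varepsilon M')^{-1}\delta\varepsilon M''$. The probability of any pattern is then at most $e^{4\eta|S|}$ times the product of its block probabilities. Thus the Shannon entropy satisfies
$$\operatorname{Ent}(Y_S)\ge n^d\big(\operatorname{Ent}(Y_F)-4\eta|F|\big).$$
Let $W$ be a finite-valued function measurable with respect to a zero entropy factor. Conditioning on the translates of $W$ gives
$$\operatorname{Ent}(Y_S)\le o(n^d)+n^d\operatorname{Ent}(Y_F|W).$$
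Since $\eta$ is arbitrary, $Y_F$ is independent of $W$. The noise acts injectively on distributions, so $X_F$ is independent of $W$ as well. As $F$ is arbitrary, $W$ is constant. □

## 4. A renewal theorem

Let $T$ denote the shift on configurations in $\mathbb Z$.

**Theorem 4.1.** *Every stationary determinantal process $X$ on $\mathbb Z$ satisfies one of the following.*

*(i) For some $N\ge1$ there is a finite partition into $T^N$-invariant events, conditionally on each of which $T^N$ is mixing of all orders.*

*(ii) There is an infinite compact abelian group $G$ containing $\mathbb Z$ as a dense subgroup, and a stationary $L^2$-continuous family $(Z_g)_{g\in G}$ of distinct $\{0,1\}$-valued random variables, with the following property. The process $(Z_n)_{n\in\mathbb Z}$ is a determinantal factor of $X$, and $X$ has the law of this process with Bernoulli noise.*

**Theorem 4.2.** *If $X$ is ergodic and has a kernel of the form $k(x-y)$, then (i) holds. In particular, if all powers of $T$ are ergodic, then $X$ is mixing of all orders.*

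***Comment.*** Nothing is assumed about the sequence $k$. A stationary renewal process is ergodic and has such a kernel by [3]. For it, the statement is essentially the classical renewal theorem.

**Proof of Theorem 4.1.** We consider limit measures with $r=1$. Let $\mathcal F$ be generated by the events that are invariant under some positive power of $T$.

Suppose that a limit measure $\mu$ takes finitely many values. The shift permutes them, so $\mu$ is $\mathcal F$-measurable. Conversely, a $T^M$-invariant function $f$ equals $VU_{-j}f$, where $g_k\equiv j\pmod M$ infinitely often. Thus $\mathcal F$ is generated by $\mu$ and is finite. Since $V$ commutes with $\mathbb E(\cdot|\mathcal F)$, we get
$$V=V\,\mathbb E(\cdot|\mathcal F).\tag{4.1}$$
If every limit measure takes finitely many values, Lemma 3.4 now gives (i).

Suppose that some limit measure takes infinitely many values. By Lemma 3.2 any such measure has $H=0$, so Lemma 3.3 applies, and $Z$ is not periodic. Let $G$ be the closure of $\{z^n:n\in\mathbb Z\}$ in $L^2(\nu_s)$, where $z$ is the coordinate on the unit circle. It is a group under multiplication, with an invariant metric. The map $n\mapsto z^n$ is injective, and
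$$\|z^n-z^m\|=\|U_n\xi_s-U_m\xi_s\|=(b-a)\|Z_n-Z_m\|.\tag{4.2}$$

We claim that $G$ is locally compact. A limit measure with infinitely many values gives $\|V\xi_s\|=\|\xi_s\|$, by Lemma 3.3. If there is one with finitely many values, then $\mathcal F$ is finite. In that case $\xi_s$ is not $\mathcal F$-measurable, because $Z$ is not periodic. By (4.1), all such limits satisfy $\|V\xi_s\|\le\|\mathbb E(\xi_s|\mathcal F)\|<\|\xi_s\|$.

So for small $\varepsilon$, a sequence $U_{n_k}\xi_s$ that stays within $\varepsilon$ of $\xi_s$ can only have weak limit points of full norm. It therefore has a norm convergent subsequence, which proves the claim.

The group $G$ is not discrete, since $z^{g_k}$ converges. A locally compact group with a dense cyclic subgroup is either discrete or compact ([6], Theorem 9.1). Hence $G$ is compact. By (4.2), $Z$ extends continuously to $G$, and (ii) holds. □

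**Example 4.3.** Let $u,v$ be independent and uniform on $\mathbb R/\mathbb Z$, and let $I$ be the positively oriented arc from $u$ to $v$. For irrational $\alpha$, the set $\{n:n\alpha\in I\}$ is determinantal with kernel
$$K(x,y)=\tfrac12-\{(x-y)\alpha\},$$
where the braces denote the fractional part. Its ergodic components are codings of an irrational rotation, so it is of type (ii).

To verify the formula, take points $0=t_1<\dots<t_n<1$ with gaps $\gamma_i=t_{i+1}-t_i$ and $\gamma_n=1-t_n$. They all lie in $I$ with probability $\frac12\sum\gamma_i^2$.

In the matrix $[\frac12-\{t_i-t_j\}]$, row $i$ minus row $i+1$ equals $\gamma_i(1,\dots,1)-e_{i+1}$. These $n-1$ rows annihilate $w=(\gamma_n,\gamma_1,\dots,\gamma_{n-1})$. Completing them by the row $(1,\dots,1)$ gives determinant $1=\sum w_j$. So the determinant is the product of the last row with $w$:
$$\tfrac12-t_n+\sum_{i<n}\gamma_it_{i+1}=\tfrac12-t_n+\tfrac12t_n^2+\tfrac12\sum_{i<n}\gamma_i^2=\tfrac12\sum_{i=1}^n\gamma_i^2 .$$

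## 5. Almost periodic processes

It remains to prove Theorem 4.2. Suppose that (ii) holds, with $Z$ given by Lemma 3.3. Then $Z$ is ergodic and has a translation invariant kernel, which we now denote by $K(x,y)=k(x-y)$. Put $p=k(0)\in(0,1)$. We will show that large sections of $K$ are close to circulant matrices, and that this contradicts ergodicity.

Sites that are close in $G$ are correlated. So the components of the law of $(Z_n)$ are the cosets of $l\mathbb Z$ for some $l\ge1$, and $T^l$ is the product of $l$ copies of the shift on $(Z_{ln})$. The latter shift is ergodic. Otherwise $T^l$ would have $2^l$ disjoint invariant events of positive probability, whereas ergodicity of $T$ allows at most $l$.

Replacing $Z$ by $(Z_{ln})$ and $G$ by the closure of $l\mathbb Z$, we may assume that the law of $Z$ has a single component, on $\mathbb Z$ and hence on $G$.

Let $\Lambda$ be the set of $g\in G$ such that $Z_g$ is a function of $Z_0$. Besides $0$, it can contain only one point $g$, with $Z_g=1-Z_0$, and then $2g=0$. So $\Lambda$ is a subgroup and $\Lambda\cap\mathbb Z=\{0\}$.

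**Lemma 5.1.** *The conditional law of $(Z_n)_{n\in\mathbb Z\setminus\{0\}}$ given $Z_0$ has a single component.*

**Proof.** For $x\in G$, call the components of the conditional law of $(Z_g)_{g\notin x+\Lambda}$ given $Z_x$ the *$x$-components*. They are $\Lambda$-invariant, and they are open by $L^2$-continuity. Suppose that there are at least two. Let $C$ be one of maximal Haar measure, let $S$ be another, and take $y\in S$.

The unconditional law on $C\cup\{x\}$ has a single component. Indeed, a nonempty subset of $C$ that splits off from it also splits off conditionally on $Z_x$, so it equals $C$. Then $Z_C$ is independent of $Z_x$, and hence of all the remaining sites, which we have excluded.

Conditioning on $Z_y=\varepsilon$ multiplies the law on $C\cup\{x\}$ by a function of $Z_x$. For a suitable $\varepsilon$ this function is strictly positive, so it does not change the sets that split off. Thus $C\cup\{x\}$ lies in one $y$-component $C'$.

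By stationarity and maximality, $C'\setminus C$ has measure zero. Being open, $C'$ meets no $x$-component other than $C$. Therefore $C$ contains a punctured neighborhood of $x$. This conclusion applies to every maximal component at every base point. So $C'$ contains a punctured neighborhood of $y$ and meets $S$, a contradiction.

Hence there is just one $0$-component. If $\mathbb Z\setminus\{0\}$ split conditionally into two nonempty sets, their closures would split $G\setminus\Lambda$. □

**Lemma 5.2.** *The sequence $k(n)\tau^n$ is bounded for some $\tau>0$.*

**Proof.** Define the weight of a walk as the product of the entries of $K$ along it. Any site can be reached from any other by a walk of nonzero weight. Otherwise $K$ would be block triangular, and the law of $Z$ would split. By (LS2), closed walks of bounded length have bounded weights.

For $b\ne x$ we have $K(b,x)K(x,b)=-\operatorname{Cov}(Z_b,Z_x)$. By compactness of $G$, we can choose integers $b(x)$ from a finite set so that $|K(b(x),x)K(x,b(x))|\ge\delta>0$ for all $x$. Put $\gamma(x)=K(b(x),x)$. Then
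$$|\gamma(x)K(x,y)/\gamma(y)|\le\delta^{-1}|K(b(x),x)K(x,y)K(y,b(y))|\le C,$$
because the last walk can be closed by one of finitely many fixed walks of nonzero weight.

Multiplying such inequalities along a closed walk gives $|k(n)|^m|k(-m)|^n\le C^{m+n}$ for $m,n>0$. Hence
$$\sup_{n>0}(|k(n)|/C)^{1/n}\cdot\sup_{m>0}(|k(-m)|/C)^{1/m}\le1 .$$
Both factors are positive. Take $\tau$ to be the inverse of the first. □

Replacing $k(n)$ by $k(n)\tau^n$ preserves principal minors. So we may assume that $k$ is bounded.

**Lemma 5.3.** *There are $\lambda\ne0$ and a sequence of integers $q\to+\infty$ along which*
$$\frac1q\sum_{0<y<q}|k(y-q)-\lambda k(y)|^2\to0.$$

**Proof.** Fix an integer $z\ne0$ with $\operatorname{Cov}(Z_0,Z_z)\ne0$, so that $k(z)\ne0$. Choose $q\to+\infty$ such that $q\to0$ in $G$ and $k(z-q)/k(z)$ has a limit $\lambda$.

The integers are equidistributed in $G$, and $\Lambda$ has measure zero. So it suffices to show that $\lambda\neq0$ and that $k(y_q-q)-\lambda k(y_q)\to0$ along any subsequence on which integers $y_q\in(0,q)$ converge to a point $y\in G\setminus\Lambda$.

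By Lemma 5.1, there is a finite set $F_0\subset\mathbb Z\setminus\{0\}$ whose conditional law given $Z_0$ has a single component, and which contains both $z$ and a site conditionally correlated with $y$. Along a further subsequence, the restriction of $K$ to $\{0,q\}\cup F_0\cup\{y_q\}$ converges to a matrix $A$. Denote its index set by $\{0,0'\}\sqcup F$. Then $A$ is a kernel for $(Z_0,Z_0,Z_F)$, and the conditional law of $Z_F$ given $Z_0$ has a single component.

For $h$ supported on $F$ and $\varepsilon\in\{0,1\}$, put
$$P_\varepsilon(h)=\mathbb E\Big[\mathbf 1_{Z_0=\varepsilon}\prod_{w\in F}(1+h_wZ_w)\Big],\qquad D=P_0+P_1=\det(1+hA).$$
By (1.1), the entries $A^h(0,0)$ and $A^h(0',0')$ and the minor of $A^h$ on $\{0,0'\}$ all equal $P_1/D$. The functions $W=D\,A^h(0,0')$ and $W'=D\,A^h(0',0)$ are polynomials, affine in each variable, and
$$WW'=P_1^2-DP_1=-P_0P_1.$$
(Factorizations of this kind are used systematically in [1].)

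Join an irreducible factor of $P_0$ to an irreducible factor of $P_1$ if they share a variable. This bipartite graph is connected, because $F$ is a single component. Two joined factors cannot both go to $W$, or both to $W'$. Hence $W$ is a nonzero multiple of $P_1$ or of $P_0=D-P_1$.

In both cases $A^h(0,0')-\lambda'A^h(0,0)$ is constant for some $\lambda'\ne0$. Differentiating in $h_w$ gives
$$A^h(0,w)\big(A^h(w,0')-\lambda'A^h(w,0)\big)=0,\qquad w\in F.$$

Suppose that $A^h(0,w)\equiv0$. Then $P_1/P_0$ does not depend on $h_w$, so $P_0$ and $P_1$ share the irreducible factor containing $h_w$. Connectedness forces $P_0$ and $P_1$ to be proportional. This contradicts $\operatorname{Cov}(Z_0,Z_z)\ne0$.

So the second factor vanishes identically. At $h=0$ we get $A(w,0')=\lambda'A(w,0)$ for all $w\in F$. The choice $w=z$ gives $\lambda=\lambda'\neq 0$, and the index corresponding to $y_q$ gives the claim. □

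**Proof of Theorem 4.2.** Let $K_q$ be the restriction of $K$ to $\{0,\dots,q-1\}$, divided by $q$. The Hilbert–Schmidt norms of these matrices are bounded. For a real continuous function $\varphi$ on $G$ put $Y_\varphi=\int_G\varphi(g)Z_g\,dg$. By equidistribution,
$$\det(1+t\varphi K_q)=\mathbb E\prod_{x=0}^{q-1}\Big(1+\frac{t\varphi(x)Z_x}{q}\Big)\to\mathbb Ee^{tY_\varphi}\tag{5.1}$$
locally uniformly in $t\in\mathbb C$. Ergodicity gives $Y_1=p$. Taking logarithms near $t=0$, we obtain $\operatorname{Tr}K_q^j\to0$ for every $j\ge2$.

Let $q$ run through the sequence of Lemma 5.3. Define $C_q(x,y)=k(x-y)/q$ for $x\ge y$ and $C_q(x,y)=\lambda k(x-y+q)/q$ for $x<y$. Then $K_q-C_q\to0$ in the Hilbert–Schmidt norm. Hence $\operatorname{Tr}C_q^j\to0$ for $j\ge2$, and the eigenvalues $\theta_i$ of $C_q$ have bounded $\sum|\theta_i|^2$.

The entire functions $\prod_i(1+t\theta_i)e^{-t\theta_i}$ are therefore locally uniformly bounded and tend to $1$ near the origin. By Vitali's theorem they tend to $1$ locally uniformly. Their zeros escape to infinity, that is, $\max|\theta_i|\to0$.

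If $\zeta^q=\lambda$, then $[\zeta^{x-y}C_q(x,y)]$ is a circulant matrix, hence normal. The diagonal matrix effecting this conjugation has condition number at most $\max(|\lambda|,|\lambda|^{-1})$. So $\|C_q\|\to0$ in operator norm, and also $\|K_q\|\to0$.

It follows that $\operatorname{Tr}(\varphi K_q)^j\to0$ for all $j\ge3$ and all $\varphi$. By (5.1), $Y_\varphi$ is Gaussian. It is also bounded, so it is constant. Thus $\int\varphi(g)(Z_g-p)\,dg=0$ for all $\varphi$, and $Z_g=p$ by continuity. This is impossible for a $\{0,1\}$-valued variable with $0<p<1$. Hence (ii) fails and (i) holds. □
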